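\documentclass[11pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cc}{c_{k_1,k_2,r,d}}

\title{Optimal monotonicity of the propagation speed with respect to the diffusion, and its failure, in a Lotka--Volterra competition-diffusion system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how the speed $c$ of the bistable Lotka--Volterra competition front depends on the diffusion ratio $d$. We prove that $2d\,\partial_dc<\max\{c,0\}$ for all values of the parameters. In particular $\partial_dc<0$ whenever $c\le0$, which removes the restriction on $d$ in a recent theorem of Kenne: an invading species always invades faster when its own diffusion increases. We then show that the conjectured global monotonicity is false. If the competition coefficients satisfy $k_1<\sqrt{k_2}$, then for every growth ratio the speed is strictly increasing for large $d$ and tends to an explicit limit. Monotonicity can also fail in the zone where diffusion reverses the invasion. These examples show that both the sign condition and the constant in our inequality are optimal. The proofs rest on an entropy estimate for a flux built from the adjoint problem and on Riccati estimates for the front.
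\end{abstract}

\noindent\textbf{Mathematics Subject Classification.} 35C07, 35K57, 92D25, 92D40.

\noindent\textbf{Key-words:} Lotka--Volterra; travelling wave; wave speed; monotonicity; counterexample.

\section{Introduction}

We consider the competition-diffusion system
\begin{equation}\label{model}
\begin{cases}
u_t=u_{xx}+u(1-u-k_1v),\\
v_t=dv_{xx}+rv(1-v-k_2u),
\end{cases}
\qquad t>0,\ x\in\R,
\end{equation}
with competition coefficients $k_1,k_2>1$, diffusion ratio $d>0$ and growth ratio $r>0$. Both exclusion states $(1,0)$ and $(0,1)$ are stable. A monotone front joining them is a solution $(u,v)=(U,V)(\xi)$, $\xi=x-ct$, with
\begin{equation}\label{front}
\begin{aligned}
U''+cU'+U(1-U-k_1V)&=0,\\
dV''+cV'+rV(1-V-k_2U)&=0,
\end{aligned}
\end{equation}
\begin{equation}\label{limits}
(U,V)(-\infty)=(1,0),\qquad (U,V)(+\infty)=(0,1),\qquad U'<0<V'.
\end{equation}
Such a front exists for exactly one speed $c=\cc$ and is unique up to translation \cite{gardner,kanon}. The invader is $u$ if $c>0$ and $v$ if $c<0$.

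The sign of $c$ is now understood. After many partial results (see \cite{add2010,girardinnadin,guolin,nakamura} and the survey \cite{girardin}), it was determined in the symmetric case in \cite{kenne1}, and in general by Ma, Xiao and Zhou \cite{mxz} and by Kenne \cite{kenne2}; see also \cite{mxz2}. There are three zones. For every $r,d>0$,
\begin{equation}\label{sign}
\begin{aligned}
&c>0&&\text{if }k_1\le\sqrt{k_2},\\
&\operatorname{sign}c=\operatorname{sign}(d^*-d)&&\text{if }\sqrt{k_2}<k_1<k_2^2,\\
&c<0&&\text{if }k_1\ge k_2^2.
\end{aligned}
\end{equation}
Here $d^*=r\delta^*(k_1,k_2)>0$ and $\delta^*(k,k)=1$; see \cite[Corollary 1.4]{mxz} and \cite[Theorem 1.4]{kenne2}.

Less is known about the size of $c$. Kan-on \cite{kanon} proved that it is monotone in $k_1$ and in $k_2$. Alzahrani, Davidson and Dodds \cite{add2012} conjectured on numerical grounds that it is monotone in the diffusion ratio as well, which in our orientation means decreasing in $d$. Related evidence is given in \cite{girardin,girardinnadin,risler}. To our knowledge the best result so far is that of Kenne \cite[Theorem 1.1]{kenne2}:
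\begin{equation}\label{kenne}
\partial_dc<0\qquad\text{if}\quad c\le0\quad\text{and}\quad c\,(1-1/d)\le0 .
\end{equation}
This covers standing fronts, and fronts with $c<0$ and $d\ge1$. Global monotonicity is left open there.

Our first result holds without any condition on the parameters.

\begin{theorem}\label{main}
For all $k_1,k_2>1$ and $r,d>0$,
\begin{equation}\label{mainineq}
2d\,\partial_d\cc<\max\{\cc,0\}.
\end{equation}
In particular, $\partial_d\cc<0$ whenever $\cc\le0$.
\end{theorem}

If the two species have diffusion rates $d_1$ and $d_2$, the speed is $C=\sqrt{d_1}\,\cc$ with $d=d_2/d_1$. Inequality \eqref{mainineq} then says that $\partial_{d_1}C>0$ when $C\ge0$ and $\partial_{d_2}C<0$ when $C\le0$. So the invader always gains speed by diffusing more.

\begin{corollary}\label{cor}
Let $k_1,k_2>1$ and $r>0$.
\begin{itemize}
\item[$(i)$] If $k_1\ge k_2^2$, then $d\mapsto\cc$ is strictly decreasing on $(0,\infty)$.
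\item[$(ii)$] If $\sqrt{k_2}<k_1<k_2^2$, then $d\mapsto \cc$ is strictly decreasing on $[d^*,\infty)$. In particular, $d\mapsto c_{k,k,r,d}$ is strictly decreasing on $[r,\infty)$ for every $r>0$.
\item[$(iii)$] The function $d\mapsto\cc/\sqrt d$ is strictly decreasing on the interval where $\cc>0$.
\end{itemize}
\end{corollary}

The conjecture would replace the right-hand side of \eqref{mainineq} by $0$. This is false whenever $k_1<\sqrt{k_2}$, whatever the value of $r$.

\begin{theorem}\label{increasing}
Let $1<k_1<\sqrt{k_2}$ and $r>0$. Then
\[
\partial_d\cc>0\qquad\text{for all sufficiently large }d.
\]
Moreover, $\cc\to c_\infty$ as $d\to\infty$, where
\begin{equation}\label{cinfty}
c_\infty=2\sqrt{1-\theta},\qquad 3\theta^2-2\theta^3=\frac{k_1^2}{k_2},\qquad \theta\in(0,1).
\end{equation}
\end{theorem}

For example, $c_{2,8,1,d}$ eventually increases to $\sqrt2$. Heuristically, for large $d$ the edge of $u$ moves like a Fisher--KPP front in an almost constant background $k_1v\approx\theta$. The slope of $v$ holds this front back, and that slope flattens as $d$ grows.

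Our next result shows that Theorem \ref{main} is optimal in two respects. The constant in \eqref{mainineq} cannot be improved, and the hypothesis $c\le0$ cannot be relaxed to admit any positive value of the speed. (Positive speeds always lie in $(0,2)$, by Lemma \ref{bounds}.)

\begin{theorem}\label{sharp}
\begin{itemize}
\item[$(i)$] If $1<k_1<\sqrt{k_2}$, then $\displaystyle\sup_{r,d>0}\frac{2d\,\partial_d\cc}{\cc}=1$.
\item[$(ii)$] For every $c_0\in(0,2)$ there are parameters with $\cc=c_0$ and $\partial_d\cc\ge0$.
\end{itemize}
\end{theorem}

One might try to save the conjecture by assuming $k_1\ge\sqrt{k_2}$. This also fails.

\begin{theorem}\label{central}
There exist $k_1,k_2>1$ with $\sqrt{k_2}<k_1<k_2$, $r>0$ and $0<d'<d''<d^*$ such that
\[
0<c_{k_1,k_2,r,d'}<c_{k_1,k_2,r,d''}.
\]
Since the speed vanishes at $d^*$, it is not monotone in $d$.
\end{theorem}

We do not classify all the parameters for which $c$ decreases on $(0,d^*)$. In particular, the case $k_1=k_2$, $d<r$ remains open.

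The proof of Theorem \ref{main} starts from the adjoint formula of \cite{kanon} and from a function $G$ introduced in \cite{kenne2}. There, \eqref{kenne} is obtained by proving $G>0$ with the maximum principle. Positivity of $G$ is false in general, as the proof of Theorem \ref{increasing} shows. The new step is an $L^1$ bound on the negative part of $G$.

Section \ref{prelim} collects the properties of the front that we need. Theorem \ref{main} and Corollary \ref{cor} are proved in Section \ref{mono}, and Theorems \ref{increasing}--\ref{central} in Section \ref{failure}.

\subsubsection*{Notations}
A prime denotes $d/d\xi$, and integrals without limits are over $\R$. We write $x^+=\max\{x,0\}$, $x^-=\max\{-x,0\}$, $c=\cc$ and
\[
\delta=\frac dr,\qquad p=-U',\qquad q=V',\qquad \alpha=\frac pU,\qquad \beta=\frac qV .
\]
The functions $p,q,\alpha,\beta$ are positive.

\section{Properties of the front and of its linearization}\label{prelim}

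Besides \eqref{sign}, we use the following known facts; see \cite[Lemma 2.1, Proposition 2.2 and Theorem 2.4]{kenne2}, which build on \cite{kanon,kanonfang} and \cite[Chapter 4, Theorem 5.1]{volpert}.

\begin{proposition}\label{known}
The front is smooth, satisfies $0<U,V<1$, and converges exponentially at $\pm\infty$ together with its derivatives. The speed is a smooth function of $(k_1,k_2,r,d)$. The profile normalized by $U(0)=1/2$ depends smoothly on these parameters, with parameter derivatives in $H^2(\R)^2$. There exist positive functions $a,b\in H^2(\R)$ such that
\begin{equation}\label{adjoint}
\begin{aligned}
a''-ca'+(1-2U-k_1V)a+rk_2Vb&=0,\\
db''-cb'+r(1-2V-k_2U)b+k_1Ua&=0.
\end{aligned}
\end{equation}
\end{proposition}

Differentiating \eqref{front} in $\xi$ gives
\begin{equation}\label{linear}
\begin{aligned}
p''+cp'+(1-2U-k_1V)p+k_1Uq&=0,\\
dq''+cq'+r(1-2V-k_2U)q+rk_2Vp&=0.
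\end{aligned}
\end{equation}
Differentiating \eqref{front} in $d$ and testing against $(-a,b)$ gives, as in \cite{kanon,kenne2},
\begin{equation}\label{formula}
N\,\partial_dc=-\int bq',\qquad N:=\int(ap+bq)>0 .
\end{equation}

The remaining estimates of this section are used only in Section \ref{failure}. Set
\[
z=\alpha-\frac c2,\qquad \nu=k_1V-1+\frac{c^2}4,\qquad P(s)=\Big(\frac13-s^2+\frac23s^3\Big)^{1/2}\quad(0\le s\le1).
\]
Note that $P(s)P'(s)=-s(1-s)$ and $P(1)=0$. The first equation of \eqref{front} reads
\begin{equation}\label{riccati}
z'=z^2-\nu-U,\qquad U'=-\Big(z+\frac c2\Big)U .
\end{equation}

\begin{lemma}\label{bounds}
Assume that $c\ge0$. Then $c<2$ and, on $\R$,
\begin{equation}\label{upper}
\alpha\le c+\sqrt{k_1},\qquad \beta\le\sqrt{\frac{k_2}\delta},\qquad \frac{b'}b\le\frac cd+\sqrt{\frac{1+k_2}\delta},\qquad p\le P(U)\le\frac1{\sqrt3}.
\end{equation}
Moreover,
\begin{equation}\label{lower}
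z\ge\sqrt\nu\qquad\text{wherever }\nu\ge0 .
\end{equation}
\end{lemma}

\begin{proof}
Let $m>0$ and $w\in C^1(\R)$. If $w'\ge w^2-m^2$ on $\{w>m\}$, then $w\le m$, since otherwise $w$ would blow up at a finite point. The same holds with $-w'$ in place of $w'$. With $y=b'/b$, equations \eqref{front} and \eqref{adjoint} give
\[
\alpha'\ge\alpha(\alpha-c)-k_1,\qquad -\beta'\ge\beta^2-\frac{k_2}\delta,\qquad -y'\ge y\Big(y-\frac cd\Big)-\frac{1+k_2}\delta .
\]
Taking $w=\alpha-c$, $w=\beta$ and $w=y-c/d$ yields the first three bounds. Next,
\begin{equation}\label{peq}
p'=U(1-U)-k_1UV-cp,
\end{equation}
so $(p^2)'\le2pU(1-U)=(P(U)^2)'$. Integrating from $-\infty$ gives the fourth bound.

Suppose that $\nu_0:=\nu(\xi_0)\ge0$ and $z(\xi_0)<\sqrt{\nu_0}$. Since $\nu$ is increasing, \eqref{riccati} shows that $z<\sqrt{\nu_0}$ on $[\xi_0,\infty)$. Also $z>-c/2$. Hence $z^2\le\max\{\nu_0,c^2/4\}<\nu(+\infty)$ on this half-line. Then $\limsup_{+\infty}z'<0$, which contradicts $z>-c/2$. This proves \eqref{lower}.

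Finally, if $c\ge2$, then $\nu\ge0$ on $\R$ and \eqref{lower} gives $\alpha\ge1$. This is impossible because $\alpha(-\infty)=0$.
\end{proof}

\begin{lemma}\label{speedbound}
If $c\ge0$, then for every $s\in(1/k_1,1)$,
\begin{equation}\label{UB}
(1-s)\frac cr\le s\sqrt{k_2\delta}+\frac{k_2}{k_1}\Big(\frac1{\sqrt3}+\frac1{\sqrt{k_1s-1}}\Big).
\end{equation}
\end{lemma}

\begin{proof}
Let $V(\xi_0)=s$. Integrating the two equations of \eqref{front} over $(\xi_0,\infty)$ gives
\[
(1-s)\frac cr\le\delta q(\xi_0)+k_2\int_{\xi_0}^\infty UV,\qquad k_1\int_{\xi_0}^\infty UV\le p(\xi_0)+\int_{\xi_0}^\infty U .
\]
By \eqref{lower}, $\alpha\ge\sqrt{k_1s-1}$ on $[\xi_0,\infty)$, so $\int_{\xi_0}^\infty U\le(k_1s-1)^{-1/2}$. We conclude with \eqref{upper}.
\end{proof}

\section{Monotonicity of the speed with respect to the diffusion ratio}\label{mono}

In this section all parameters are arbitrary. Define the positive functions
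\[
A=ap,\qquad B=bq,\qquad X=k_1Uqa,\qquad Y=rk_2Vpb,\qquad M=\Big(\frac1A+\frac1{dB}\Big)^{-1}.
\]
Thus $M<A$ and $M<dB$. In particular $M$ is integrable. We also set
\[
Z=\log\frac XY,\qquad \Sigma=\alpha+\beta-c\Big(1-\frac1d\Big).
\]
Identities \eqref{G} and \eqref{dc} below come from the proof of \cite[Theorem 3.1]{kenne2}. Equation \eqref{Z} will replace the second-order equation used there.

\begin{lemma}\label{flux}
The function $G:=a'p-ap'-cap$ is integrable, tends to $0$ at $\pm\infty$, and satisfies
\begin{gather}
G=d(q'b-qb')+cbq,\qquad G'=X-Y,\label{G}\\
2dN\,\partial_dc=c\int B-\int G,\label{dc}\\
Z'=\frac GM-\Sigma.\label{Z}
\end{gather}
\end{lemma}

\begin{proof}
By \eqref{adjoint} and \eqref{linear}, both $G$ and $d(q'b-qb')+cbq$ have derivative $X-Y$. Since $a,b,p,q\in H^2(\R)$, both are integrable and vanish at infinity. This gives \eqref{G}. An integration by parts yields $\int G=2d\int bq'+c\int B$, and \eqref{dc} follows from \eqref{formula}. Finally,
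\[
Z'=-\alpha-\beta+\Big(\frac{a'}a-\frac{p'}p\Big)+\Big(\frac{q'}q-\frac{b'}b\Big)
=-\alpha-\beta+\Big(\frac GA+c\Big)+\Big(\frac G{dB}-\frac cd\Big),
\]
which is \eqref{Z}.
\end{proof}

The key estimate is the following.

\begin{proposition}\label{key}
Let $\kappa=\big(c(1-1/d)\big)^+$. Then
\[
\int G^-\le\kappa\int M .
\]
\end{proposition}

\begin{proof}
For $\varepsilon>0$, the function $\phi=(-G-\varepsilon)^+$ is Lipschitz and has compact support. The entropy inequality $G'Z=(X-Y)\log(X/Y)\ge0$ gives
\[
\int\phi Z'=-\int\phi'Z=\int_{\{G<-\varepsilon\}}G'Z\ge0 .
\]
We insert \eqref{Z} and use $\phi G\le-\phi^2$ and $\Sigma\ge-\kappa$ to obtain
\[
\int\frac{\phi^2}M\le\kappa\int\phi .
\]
By the Cauchy--Schwarz inequality,
\[
\Big(\int\phi\Big)^2\le\int M\int\frac{\phi^2}M\le\kappa\int M\int\phi .
\]
Hence $\int\phi\le\kappa\int M$. We let $\varepsilon\downarrow0$ and use monotone convergence.
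\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By \eqref{dc} and Proposition \ref{key},
\[
2dN\,\partial_dc\le c\int B+\kappa\int M .
\]
If $c<0$, then $\kappa=|c|(1-d)^+/d$. Since $M<dB$, we get
\[
2dN\,\partial_dc\le c\min\{1,d\}\int B<0 .
\]
If $c>0$, then $\kappa<c$. Since $M<A$, we get
\[
2dN\,\partial_dc<c\int(A+B)=cN .
\]
If $c=0$, then $G\ge0$ by Proposition \ref{key}. Moreover $G\not\equiv0$, for otherwise $Z\equiv0$ by \eqref{G}, and \eqref{Z} would give $\alpha+\beta\equiv0$. Thus $\partial_dc<0$ by \eqref{dc}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Parts $(i)$ and $(ii)$ follow from Theorem \ref{main} and \eqref{sign}. For $(iii)$, note that $\partial_d(c/\sqrt d)=(2d\,\partial_dc-c)/(2d^{3/2})$.
\end{proof}

\section{Failure of global monotonicity}\label{failure}

Throughout this section $k_1\le\sqrt{k_2}$, except in the last sentences of the proof of Theorem \ref{central}. Hence $c>0$ by \eqref{sign}, and Lemmas \ref{bounds} and \ref{speedbound} apply.

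\subsection{Large diffusion}

We first identify the limit of the speed. We let $r$ vary too, as this is needed for Theorem \ref{sharp}.

\begin{proposition}\label{limit}
Fix $1<k_1<\sqrt{k_2}$. Then $c\to c_\infty$ along any sequence $(r,d)$ such that $d/r\to\infty$ and $rd\to\infty$.
\end{proposition}

\begin{proof}
By \eqref{upper}, $\|q\|_\infty\le\sqrt{k_2r/d}\to0$. We multiply the second equation of \eqref{front} by $q/r$ and integrate, as is done for standing fronts in \cite{guolin}. This gives
\begin{equation}\label{energy}
k_2\int_0^1s\,U(V^{-1}(s))\,ds=\frac16+\frac cr\int q^2\longrightarrow\frac16,
\end{equation}
because $0\le\frac cr\int q^2\le\frac2r\|q\|_\infty\le2\sqrt{k_2/(rd)}$.

Pass to a subsequence with $c\to\bar c\in[0,2]$, and set $\bar s=(1-\bar c^2/4)/k_1$. We claim that, for $s\in(0,1)$,
\begin{equation}\label{profile}
U(V^{-1}(s))\longrightarrow
\begin{cases}1-k_1s,&s<\bar s,\\ 0,&s>\bar s.\end{cases}
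\end{equation}

Let $s>\bar s$. By \eqref{lower}, $\alpha$ is eventually bounded below by a positive constant on the interval $\{(s+\bar s)/2\le V\le s\}$. The length of this interval tends to infinity because $\|q\|_\infty\to0$. Hence $U(V^{-1}(s))\to0$.

Let $s<\bar s$, and translate so that $V(0)=s$. Then $V\to s$ locally uniformly. By \eqref{riccati} and \eqref{upper}, along a further subsequence $(z,U)$ converges in $C^1_{\rm loc}$ to a bounded solution of
\begin{equation}\label{frozen}
\bar z'=\bar z^2+\mu-\bar U,\qquad \bar U'=-\Big(\bar z+\frac{\bar c}2\Big)\bar U\le0,\qquad \bar U\ge0,
\end{equation}
with $\mu=k_1(\bar s-s)>0$. If $\bar U(\xi_0)<\mu$, then $\bar z'\ge\mu-\bar U(\xi_0)>0$ on $[\xi_0,\infty)$, which is impossible. So $\bar U\ge\mu$. By \eqref{frozen}, $\bar U$ is a bounded monotone solution of
\[
\bar U''+\bar c\,\bar U'+\bar U(1-k_1s-\bar U)=0 .
\]
Its limits at $\pm\infty$ are positive equilibria, so $\bar U\equiv1-k_1s$. This proves \eqref{profile}.

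By \eqref{energy} and dominated convergence, $k_2\int_0^{\bar s}s(1-k_1s)\,ds=1/6$. Thus $\theta=k_1\bar s\in[0,1]$ solves $3\theta^2-2\theta^3=k_1^2/k_2$. This equation has exactly one root in $[0,1]$, and that root lies in $(0,1)$. Therefore $\bar c=c_\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{increasing}]
Fix $r$. By Proposition \ref{limit}, $c\to c_\infty\in(0,2)$ as $d\to\infty$. In view of \eqref{dc}, it remains to prove that $\int G<c\int B$ for large $d$. All statements below hold for $d$ large enough, and $C$ denotes positive constants independent of $d$.

Since $0<c<2$, we can translate the front so that $\nu(0)=0$. Put
\[
\ell=\big(k_1\sqrt{k_2r/d}\,\big)^{-1/3}.
\]
Then $\ell$ is a constant multiple of $d^{1/6}$, and $0<\nu'=k_1q\le\ell^{-3}$.

\smallskip
\emph{Step 1: $\alpha\ge c/4$ on $[-\ell,\infty)$.}
By \eqref{lower}, $z\ge0$ on $[0,\infty)$. On $[-\ell,0]$ we have $z'\le z^2+\ell^{-2}$, that is, $(\arctan\ell z)'\le1/\ell$. Hence $\arctan\ell z\ge-1$ there, and $z\ge-(\tan1)/\ell\ge-c/4$.

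\smallskip
\emph{Step 2: $\Sigma\le-c/8$ on $(-\infty,0]$.}
Since $\|\beta\|_\infty+c/d\to0$, it suffices to show that $z<c/4$ on $(-\infty,0]$. Suppose that this fails along a sequence $d\to\infty$. As $z(-\infty)=-c/2$, there is a first point $\xi_d\le0$ with $z(\xi_d)=c/4$. At this point $z'\ge0$ and $\nu\le0$. Translating by $\xi_d$ and passing to a subsequence, we obtain a bounded solution of \eqref{frozen} with
\[
\bar c=c_\infty,\qquad \mu\ge0,\qquad \bar z(0)=c_\infty/4,\qquad \bar z'(0)\ge0 .
\]
Now $\bar z''=2\bar z\bar z'-\bar U'\ge2\bar z\bar z'$, so $\bar z'\ge0$ on $[0,\infty)$. Then $\bar z\ge c_\infty/4$ on this half-line, $\bar U(+\infty)=0$ and $\liminf_{+\infty}\bar z'>0$. This contradicts the boundedness of $\bar z$.

\smallskip
\emph{Step 3: an upper bound for $G$ on $[-\ell,\infty)$.}
Let $H=rk_2UVb$, so that $Y=\alpha H$. By Step 1 and \eqref{upper},
\begin{equation}\label{H}
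\frac{H'}H=-\alpha+\beta+\frac{b'}b\le-\frac c8\qquad\text{on }[-\ell,\infty).
\end{equation}
Since $\alpha\le2+\sqrt{k_1}$, it follows that
\begin{equation}\label{GH}
G(\xi)=\int_\xi^\infty(Y-X)\le\int_\xi^\infty\alpha H\le CH(\xi)\qquad\text{for }\xi\ge-\ell .
\end{equation}

\smallskip
\emph{Step 4: $G\le0$ on $(-\infty,-\ell/2]$.}
Otherwise, since $G(-\infty)=0$, there is $\xi_*\le-\ell/2$ with $G(\xi_*)>0$ and $G'(\xi_*)>0$. Then $Z(\xi_*)>0$. By \eqref{Z} and Step 2, $Z'\ge c/8$ as long as $G>0$ and $\xi\le0$. Also, $G'>0$ as long as $Z>0$. Therefore
\[
G(\xi)>0,\qquad Z(\xi)\ge\frac c8(\xi-\xi_*)\qquad\text{for all }\xi\in[\xi_*,0].
\]
In particular $Z\ge\log2$ on $[-\ell/4,0]$. On this interval, Step 1 and \eqref{H} give
\[
G'=Y(e^Z-1)\ge\alpha H\ge\frac c4H(0).
\]
Hence $G(0)\ge c\ell H(0)/16$, which contradicts \eqref{GH} for large $\ell$.

\smallskip
\emph{Step 5: conclusion.}
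Let $m=(Vb)(-\ell/2)$. By Step 1, $U(\xi)\le e^{-c(\xi+\ell)/4}$ for $\xi\ge-\ell$. Together with Step 4, \eqref{GH} and \eqref{H}, this gives
\begin{equation}\label{intG}
\int G\le CH(-\ell/2)\le Ce^{-c\ell/8}\,m .
\end{equation}
On $[-\ell/2-1,-\ell/2+1]$ we have $V<1/k_1$, and $U\to0$ uniformly. So $1-V-k_2U\ge\eta:=(1-1/k_1)/2$ there, and \eqref{front} yields $dq'\le-r\eta V$. Let $\xi\in[-\ell/2-1,-\ell/2]$. Integrating over $[\xi,\xi+1]$, we get $dq(\xi)\ge r\eta V(\xi)$. By \eqref{upper}, $(\log Vb)'\le1$, so $(Vb)(\xi)\ge m/e$. Consequently
\begin{equation}\label{intB}
c\int B\ge\frac{c\,r\eta}{e\,d}\,m .
\end{equation}
Since $e^{-c\ell/8}=o(1/d)$, \eqref{intG} and \eqref{intB} give $\int G<c\int B$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
Fix $1<k_1<\sqrt{k_2}$ and write $c(r,d)$ for the speed. Lemma \ref{speedbound} with $\delta=1$ gives
\begin{equation}\label{diag}
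0<c(r,r)\le Cr,
\end{equation}
where $C$ depends only on $k_1$ and $k_2$.

$(i)$ The supremum is at most $1$ by Theorem \ref{main}. Let $r\downarrow0$ and $d_r=r^{-1}\log(1/r)$. By Proposition \ref{limit}, $c(r,d_r)\to c_\infty>0$. We apply the mean value theorem to $\log c$ as a function of $\log d$. It gives $d\in(r,d_r)$ such that
\[
\frac{d\,\partial_dc(r,d)}{c(r,d)}=\frac{\log\big(c(r,d_r)/c(r,r)\big)}{\log(d_r/r)}\ge\frac{\log(1/r)-O(1)}{2\log(1/r)+\log\log(1/r)}\longrightarrow\frac12 .
\]

$(ii)$ By \eqref{cinfty}, we can choose $k_2$ so large that $c_\infty>c_0$. By \eqref{diag}, we can then choose $r$ so small that $c(r,r)<c_0$. Since $c(r,d)\to c_\infty$ as $d\to\infty$, there is a first $d>r$ with $c(r,d)=c_0$. At this point $\partial_dc\ge0$.
\end{proof}

\subsection{The reversal zone}

The last example is a perturbation of the segregated regime studied in \cite{girardinnadin}, in which the speed is fixed by a balance of fluxes at the interface. We show that a moderate diffusion of $v$ widens the overlap of the two species, and that this raises the speed by an amount of relative order at least $d^{2/3}$. The opposite effect is only of order $d$.

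\begin{proof}[Proof of Theorem \ref{central}]
We first take
\[
k_1=k,\qquad k_2=k^2,\qquad r=k^{-2},
\]
and let $k\to\infty$. Write $c_k(d)$ for the speed, which is positive by \eqref{sign}. Here $\delta=k^2d$, and \eqref{UB} becomes
\begin{equation}\label{UBk}
(1-s)\,kc_k(d)\le sk\sqrt d+\frac1{\sqrt3}+\frac1{\sqrt{ks-1}}.
\end{equation}
With $d=k^{-2}$ and $s=k^{-1/2}$, this gives
\begin{equation}\label{small}
\limsup_{k\to\infty}kc_k(k^{-2})\le\frac1{\sqrt3}.
\end{equation}

Now fix $\eta=1/100$, $\ell=\eta^2/2$ and $d=\ell^3$, and let $c=c_k(\ell^3)$. Taking $s=2/k$ in \eqref{UBk} shows that $c\to0$. For large $k$, define $\xi_0<\xi_1$ and $J$ by
\[
U(\xi_0)=\eta\ell,\qquad U(\xi_1)=\frac1k,\qquad J=k\int_{-\infty}^{\xi_1}UV .
\]
By \eqref{upper}, $p(\xi_1)\le(2+\sqrt k)/k\to0$. Integrating \eqref{peq} therefore gives
\begin{equation}\label{J}
J=\int_{-\infty}^{\xi_1}U(1-U)+o(1).
\end{equation}
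Integrating the second equation of \eqref{front} gives, for every $\xi$,
\begin{equation}\label{balance}
\delta q(\xi)+\frac crV(\xi)+\int_{-\infty}^\xi V(1-V)=k^2\int_{-\infty}^\xi UV .
\end{equation}

\smallskip
\emph{Step 1: $J\ge J_0:=1/\sqrt3+\eta^2\ell^2$ for large $k$.}
Since $J_0<1$, we may assume that $J\le1$. Then \eqref{balance} gives $\delta q\le k$, that is, $kq\le\ell^{-3}$, on $(-\infty,\xi_1]$. Also
\[
1\ge k\int_{\xi_0-\ell}^{\xi_0}UV\ge\eta\ell^2\,kV(\xi_0-\ell),
\]
so that $kV(\xi_0)\le(1/\eta+1)\ell^{-2}$.

Let $R=\int_{\xi_0}^{\xi_1}U$. By \eqref{peq}, $(p^2)'\ge-2kUVp-2cp^2$, and $2c\int p^2\le2c\to0$. Using $2Up=-(U^2)'$ and integrating by parts, we find that, uniformly on $[\xi_0,\xi_1]$,
\[
p^2\le2k\int_{\xi_0}^{\xi_1}UVp+o(1)\le k(U^2V)(\xi_0)+\int_{\xi_0}^{\xi_1}U^2\,kq+o(1)\le\eta+\eta^2+\frac{\eta R}{\ell^2}+o(1).
\]
If $R\le\ell^2$, it follows that $p\le1/6$ on $[\xi_0,\xi_1]$, and so $R\ge6\int_{\xi_0}^{\xi_1}Up=3(\eta^2\ell^2-k^{-2})$. This lower bound for $R$ is obvious if $R>\ell^2$, so it holds in both cases.

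Since $p\le P(U)$, we also have
\[
\int_{-\infty}^{\xi_0}U(1-U)\ge\int_{\eta\ell}^1\frac{s(1-s)}{P(s)}\,ds=P(\eta\ell)\ge\frac1{\sqrt3}-\sqrt3\,\eta^2\ell^2 .
\]
Adding $\int_{\xi_0}^{\xi_1}U(1-U)\ge(1-\eta)R$ and using \eqref{J}, we obtain
\[
J\ge\frac1{\sqrt3}+\big(3(1-\eta)-\sqrt3\big)\eta^2\ell^2-o(1)\ge J_0 .
\]

\smallskip
\emph{Step 2: $c/r>\Lambda-\delta/\Lambda$, where $\Lambda=(k-1)J_0$.}
Since $kU\ge1$ on $(-\infty,\xi_1]$, we have $\int_{-\infty}^{\xi_1}V\le J$. Set $I(\xi)=\int_{\xi_1}^\xi V(1-V)$ and $\Delta=\Lambda-c/r$. By \eqref{balance} and Step 1, $\delta q+\frac crV+I\ge kJ-J\ge\Lambda$ on $[\xi_1,\infty)$. Equivalently,
\begin{equation}\label{barrier}
\delta q\ge\Lambda(1-V)+\Delta V-I\qquad\text{on }[\xi_1,\infty).
\end{equation}
Suppose that $\Delta\ge\delta/\Lambda$. Note that $I(\xi_1)=0$. If $I\le\Delta V/2$ on $[\xi_1,\xi]$, then $\delta q\ge\Lambda(1-V)$ on this interval, and so
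\[
I(\xi)\le\frac\delta\Lambda\int_{\xi_1}^\xi Vq\le\frac\Delta2V(\xi)^2<\frac\Delta2V(\xi).
\]
By continuity, $I<\Delta V/2$ on all of $[\xi_1,\infty)$. Then \eqref{barrier} gives $\delta q\ge\Delta V/2$ there, contradicting $q(+\infty)=0$. Hence $\Delta<\delta/\Lambda$, as claimed.

\smallskip
\emph{Step 3: conclusion.}
Dividing the inequality of Step 2 by $k$ and using $\eta^2=2\ell$, we get
\[
\liminf_{k\to\infty}kc_k(\ell^3)\ge J_0-\frac{\ell^3}{J_0}\ge\frac1{\sqrt3}+(2-\sqrt3)\ell^3>\frac1{\sqrt3}.
\]
In view of \eqref{small}, we can fix $k$ so large that $d':=k^{-2}<d'':=\ell^3$ and $0<c_k(d')<c_k(d'')$. The speed is continuous in $k_1$, so these inequalities persist when $k_1$ is slightly larger than $k$ and $k_2,r,d',d''$ are unchanged. Then $\sqrt{k_2}<k_1<k_2$, and $d''<d^*$ by \eqref{sign}.
\end{proof}

\begin{remark}
Corollary \ref{cor} and Theorem \ref{increasing} settle the question of global monotonicity in the zones $k_1\ge k_2^2$ and $k_1<\sqrt{k_2}$, for every $r$: it holds in the first and fails in the second. They also show that $k_1=\sqrt{k_2}$ is the exact threshold for the behaviour at large $d$, since $\partial_dc$ is eventually positive below it and eventually negative above it. In the reversal zone, Theorem \ref{central} shows that monotonicity on $(0,d^*)$ requires a further assumption. We do not know whether $k_1\ge k_2$ suffices.
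\end{remark}

\end{document}
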